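# Asymmetric Reheating and the Temperature of the Mirror Universe

Claude

*Autonomous unpublished manuscript*

**Abstract**

A mirror copy of the standard model is cosmologically acceptable only if it is colder than our world. In existing models with a heavy inflaton, the ratio of the two temperatures is adjustable. We show that a conservation law can fix it. If the inflaton acts on matter through the phases of two mirror condensates $f$ and $f'$ that share a conserved charge, then $T'_R/T_R=f/f'$, for any inflaton potential and any strength of the matter couplings. If these condensates also generate the Higgs masses, then $T'_R/T_R=v/v'$, where $v$ and $v'$ are the two electroweak scales. The mirror radiation is thus suppressed by $(v/v')^4$. The known parameter-free mechanism gives $(v/v')^2$ and needs a decaying particle below the weak scale. We construct a model with spontaneously broken mirror parity and an inflaton of mass $4\cdot10^{13}$ GeV, in which the corrections to the relation are a few percent. An extension gives arbitrarily high powers of $v/v'$.

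## 1. Introduction

Nature may contain a second copy of the known particles and forces, exchanged with the first by a parity $P$ [1]. Mirror photons and neutrinos would then add to the radiation density, so the mirror world must be the colder one. Inflation can produce such a difference [2].

Berezhiani, Dolgov and Mohapatra [3] proposed that one spontaneous breaking of $P$ causes both unequal electroweak scales, $\zeta=v'/v>1$, and unequal reheating temperatures, $T'_R<T_R$. In their models the two asymmetries have a common origin, but one does not determine the other. The decay amplitudes of the inflaton have the form $A\pm B$, where $A$ and $B$ come from independent operators. At given $\zeta$, neither the size nor the sign of $T_R-T'_R$ is predicted. They also noted that phase space or a first order transition can favour the visible world if the inflaton is at the TeV scale.

Later mechanisms fall mostly into two groups. In the first, the decaying field may be heavy, but the temperature ratio is an input. It is set by a partial cancellation between couplings [4], by a mixing angle [5], by a coincidence of scales [6], or by the initial values of two inflatons [7].

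In the second group the asymmetry follows from $v'>v$, because the decaying particle is light enough to feel the Higgs masses [8, 9]. The closest result to ours is that of Chacko, Craig, Fox and Harnik [8]. They found $\rho'/\rho\simeq\zeta^{-2}$ for the radiation produced by GeV singlet neutrinos, with reheating at or below the GeV scale. Closing mirror channels kinematically gives stronger suppression, which then depends on the position of the thresholds [9, 10]. All these effects vanish when the decaying particle is much heavier than $v'$. A different proposal uses the energy released at the electroweak transitions and requires $v'<v$ [11].

In this paper we obtain

$$
\frac{T'_R}{T_R}=\frac{v}{v'},\qquad \frac{\rho'}{\rho}=\zeta^{-4}, \tag{1}
$$

with an exactly $P$-invariant Lagrangian and an inflaton ten orders of magnitude heavier than $v'$. Eq. (1) holds if the Higgs masses come entirely from the fields that break $P$. A bare Higgs mass term of the same sign turns it into an upper bound on $T'_R/T_R$. To our knowledge, no parameter-free relation between the two asymmetries has been found before for a heavy inflaton.

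Several ingredients are borrowed. A $U(1)$ symmetry shared by the two worlds appears in mirror axion models [12]. The algebra behind the unequal motion of the two phases is familiar from the axion of two Higgs doublets [13]. Pseudo-Goldstone inflatons and their decays were studied in [14], and winding inflationary valleys in [15]. The new point is that the shared charge fixes the temperature ratio.

## 2. Mirror world: temperature and cosmological implications

Primes denote mirror quantities, $H=\dot a/a$, and $M_{Pl}=2.4\cdot10^{18}$ GeV. The Higgs doublet has the potential $-\mu^2|\phi|^2+h|\phi|^4$. Since $h'=h$, we have $\zeta=\mu'/\mu$. We take $\mu$ and $\mu'$ at a common renormalization scale above $v'$, where their ratio does not run. Standard model running between $v'$ and $v$ makes the ratio of the Fermi scales larger than $\zeta$ by a known factor, about $1+0.1\ln\zeta$.

Let the two baths receive energy at rates $Q$ and $Q'$ per unit volume:

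$$
\dot\rho+4H\rho=Q,\qquad \dot\rho'+4H\rho'=Q'. \tag{2}
$$

Suppose that $Q'=\epsilon Q$ with constant $\epsilon$. Then $a^4(\rho'-\epsilon\rho)$ is constant, and inflation sets it to zero. If both worlds reheat above their electroweak scales, they contain the same number of species, and

$$
x\equiv T'_R/T_R=\epsilon^{1/4}. \tag{3}
$$

For inflaton decay $\epsilon=\Gamma'/\Gamma$, the ratio of the partial widths. The power is $1/4$, rather than the $1/2$ suggested by the estimates in [3], because one field feeds both baths over the same time interval [16].

Afterwards the ratio of the entropies stays equal to $x^3$. The visible entropy density is $(2\pi^2/45)(43/4)T_\nu^3$. A mirror component with $g_i$ effective degrees of freedom and a fraction $u_i$ of the mirror entropy therefore has $T_i^3=(43/4)u_ix^3T_\nu^3/g_i$. It contributes $(4/7)g_i(T_i/T_\nu)^4$ to $\Delta N_{\rm eff}$. If the mirror neutrinos carry the fraction $u$ and the mirror photons carry the rest, then

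$$
\Delta N_{\rm eff}=Cx^4,\qquad 
C=\frac47\Big(\frac{43}{4}\Big)^{4/3}\left[\frac{(1-u)^{4/3}}{2^{1/3}}+\frac{u^{4/3}}{(21/4)^{1/3}}\right]. \tag{4}
$$

The bracket is convex, with its minimum at $u=21/29$ and its maximum at $u=0$. Hence $7.0\le C\le10.8$. The usual decoupling history, $u=21/43$, gives $C=7.4$.

The present limit is $\Delta N_{\rm eff}<0.107$ at 95% C.L. [17]. In the models of [3] it requires the coincidence $|A-B|<0.13\,|A+B|$. With $C=7.4$, the law $\epsilon=\zeta^{-2}$ requires $\zeta>8.3$, whereas eq. (1) requires only $\zeta>2.9$. For any $u$, eq. (1) predicts

$$
7.0\,\zeta^{-4}\le\Delta N_{\rm eff}\le10.8\,\zeta^{-4}, \tag{5}
$$

so $\zeta\ge3.2$ always suffices.

Eq. (1) also limits the mass density of mirror neutrinos. They decouple before the mirror electrons annihilate, so $u\le21/43$ and $n'_\nu/n_\nu\le\zeta^{-3}$. With $m'_\nu=\zeta^2m_\nu$, as in [3], we get $\Omega'_\nu/\Omega_\nu\le1/\zeta$. Their share of the dark matter therefore decreases as they become heavier.

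## 3. Charge conservation and the ratio of electroweak scales

We first derive the result without choosing a potential. We make three assumptions, which the model of Section 4 realizes.

**(a)** There is an exact $U(1)$ symmetry that commutes with $P$ and leaves the inflaton $\eta$ unchanged. It is broken by gauge singlets of charges $q_i$, with

$$\sigma_i=f_ie^{iq_i\theta}/\sqrt2,\qquad \sigma'_i=f'_ie^{iq_i\theta'}/\sqrt2 .$$

All their modes other than $\theta$ and $\theta'$ are heavy and stay at the minimum. $P$ is broken by $f'_i\ne f_i$.

**(b)** The inflaton reaches light matter only through $\theta$ and $\theta'$. The light matter Lagrangian is the same function of the fields and of the phase in both worlds. The Higgs masses are the only exception, and they are negligible compared with the inflaton mass $m$.

**(c)** The decay is perturbative, and the worlds do not exchange energy afterwards.

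We make the light fields $\psi$ neutral by a $\theta$-dependent rotation. To first order in their coupling to the phases, the Lagrangian is

$$
\begin{aligned}
{\cal L}={}&\tfrac12(\partial\eta)^2+\tfrac12I(\partial\theta)^2+\tfrac12I'(\partial\theta')^2-W(\eta,\theta-\theta')\\
&+{\cal L}_0(\psi)+\partial_\mu\theta\,j^\mu(\psi)+{\cal L}_0(\psi')+\partial_\mu\theta'\,j^\mu(\psi'),
\end{aligned} \tag{6}
$$

where $I=\sum q_i^2f_i^2$ and $I'=\sum q_i^2f_i'^2$. The function $W$ and the current $j^\mu$ are arbitrary.

The potential cancels in the sum of the equations for $\theta$ and $\theta'$. For homogeneous fields this gives

$$
a^3\big(I\dot\theta+I'\dot\theta'+j^0+j'^0\big)={\rm const}. \tag{7}
$$

Inflation dilutes any initial charge density by more than $e^{-150}$. The matter terms are the response of the light fields to the motion of the phases. During the decay their relative size is at most of order $m^2/I$, and we drop them. With $\vartheta=\theta-\theta'$ we obtain

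$$
\dot\theta=\frac{I'}{I+I'}\,\dot\vartheta,\qquad \dot\theta'=-\frac{I}{I+I'}\,\dot\vartheta . \tag{8}
$$

The phases behave like two wheels subject to equal and opposite torques, and the wheel with the smaller moment of inertia turns faster. For individual quanta, eq. (8) says that every massive eigenstate is orthogonal to the Goldstone boson $J=(I\theta+I'\theta')/\sqrt{I+I'}$.

Let $\hat\eta$ be the canonically normalized inflaton eigenstate. Its amplitude for decay into a visible state $X$ is $(\partial\theta/\partial\hat\eta)\langle X|\partial_\mu j^\mu|0\rangle$, up to a sign. By (b), the matrix element for the mirror state $X'$ is the same. Thus in every channel, and to all orders in the couplings of ${\cal L}_0$, the widths are in the ratio $(I/I')^2$. Eq. (3) then gives

$$
\frac{\Gamma'}{\Gamma}=\Big(\frac{I}{I'}\Big)^2,\qquad \frac{T'_R}{T_R}=\sqrt{\frac{I}{I'}} . \tag{9}
$$

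With one singlet in each world, $T'_R/T_R=f/f'$.

We now connect this ratio with the electroweak scales. The general $P$-invariant Higgs mass terms at the renormalizable level are

$$
\mu^2=\mu_0^2+\kappa_\phi f^2/2,\qquad \mu'^2=\mu_0^2+\kappa_\phi f'^2/2 . \tag{10}
$$

The cross couplings $|\sigma'|^2|\phi|^2+|\sigma|^2|\phi'|^2$ are included here. Since $f^2+f'^2$ is common to both worlds, they only redefine $\mu_0^2$ and $\kappa_\phi$.

We take $\kappa_\phi>0$, so that the singlets favour electroweak breaking. Let $\xi=\kappa_\phi f^2/2\mu^2$ be the fraction of $\mu^2$ that they supply. Then $\zeta^2=1+\xi(f'^2/f^2-1)$, and

$$
\frac{T'_R}{T_R}=\left[1+\frac{\zeta^2-1}{\xi}\right]^{-1/2}. \tag{11}
$$

The world with the higher electroweak scale is therefore always the colder one. If the doublets have no bare mass, as in classically scale invariant models [18], then $\xi=1$ and eq. (1) follows. If $\mu_0^2>0$, then $\xi<1$ and $T'_R/T_R<v/v'$. The ratio can exceed $v/v'$ only when the two terms in $\mu^2$ partly cancel, and even then $T'_R/T_R\le\sqrt\xi\,v/v'$.

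## 4. Models for asymmetric reheating with a fixed temperature ratio

We take one complex singlet in each world and a real inflaton. Under $P$, $\sigma\leftrightarrow\sigma'$ and $\eta\to-\eta$. The potential is

$$
{\cal V}=U(\eta)+\lambda\Big(|\sigma|^2+|\sigma'|^2-\frac{F^2}{2}\Big)^2
+\kappa\Big|\sigma\sigma'^*-\frac{bF^2}{4}e^{i\eta/f_0}\Big|^2 , \tag{12}
$$

with $U$ even, $\lambda,\kappa>0$ and $0<b<1$. Without $U$, the two singlets can be rotated independently if $\eta$ is shifted at the same time. The term $U$ breaks this $U(1)\times U(1)'$ to the common $U(1)$ of assumption (a). We admit $\eta$ only in soft terms. Eq. (12) is then the general quartic singlet potential with these symmetries, taken in an open range of its parameters.

For every $\eta$, both squares vanish when

$$
f^2+f'^2=F^2,\qquad 2ff'=bF^2,\qquad \vartheta=\eta/f_0 . \tag{13}
$$

There are two such valleys, exchanged by $P$. We name the worlds so that

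$$f'/f=\big(1+\sqrt{1-b^2}\big)/b>1 .$$

Both $P$ and the $U(1)$ are already broken during inflation, so their walls and strings are inflated away.

The mass matrix of the moduli $(f,f')$ is $2\lambda\,{\bf p}{\bf p}^T+\frac\kappa2\,{\bf q}{\bf q}^T$, with ${\bf p}=(f,f')$ and ${\bf q}=(f',f)$. It is positive because $f\neq f'$. For the numerical example we choose $2\lambda F^2=\kappa F^2/2\equiv M^2$, which gives the eigenvalues $M^2(1\pm b)$. The combination $\vartheta-\eta/f_0$ then has mass squared $M^2(1+f_r^2/f_0^2)$, where $f_r=ff'/F$.

Along the valley the Lagrangian is

$$
{\cal L}=\tfrac12(\partial J)^2+\tfrac12(\partial\hat\eta)^2-U,\qquad \hat\eta=f_\eta\vartheta,\qquad f_\eta^2=f_0^2+f_r^2 . \tag{14}
$$

The inflaton does not mix with the moduli, so (a) holds for $M\gg m,|\dot\vartheta|$. A constant shift of $J$ is an exact symmetry. Its superhorizon fluctuations therefore do not modulate the temperature ratio.

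To realize (b), we add to each world four left-handed gauge singlet fermions $N_1,N_2,S,N^c$. Their $U(1)$ charges are $0,2,-1,0$, in units in which $\sigma$ has charge 1. Their lepton numbers are $1,1,-1,-1$, and lepton number is conserved separately in each world. The standard model fields are neutral under the $U(1)$. The allowed renormalizable couplings are

$$
-{\cal L}=y\,S\,(\sin\chi\;\sigma N_1+\cos\chi\;\sigma^*N_2)+M_0N_1N^c+y_\nu N^c\,l\phi+{\rm h.c.}, \tag{15}
$$

together with their mirror images.

The field $S$ pairs with $\sin\chi\,N_1+\cos\chi\,e^{-2i\theta}N_2$ and obtains the mass $M_S=yf/\sqrt2$. We take $M_S\gg m\gg M_0$. The remaining light field $N$ is given by

$$N_1=\cos\chi\,N,\qquad N_2=-\sin\chi\,e^{2i\theta}N .$$

Substitution in the kinetic terms and in (15) gives

$$
{\cal L}_N=-c\,\partial_\mu\theta\,N^\dagger\bar\sigma^\mu N-(M_NNN^c+y_\nu N^cl\phi+{\rm h.c.}), \tag{16}
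$$

with $c=2\sin^2\chi$ and $M_N=M_0\cos\chi$. The corrections to these parameters are of relative order $M_0^2/M_S^2$. The scale $f$ has dropped out. Hence $c$, $M_N$ and $y_\nu$ are the same in both worlds, which is assumption (b).

The production rate can be found without expanding in the amplitude of $\theta$. The rotation $N\to e^{-ic\theta}N$ removes the derivative coupling and replaces the mass by ${\cal M}(t)=M_Ne^{-ic\theta(t)}$. Over a time short compared with $H^{-1}$, we write ${\cal M}=\sum_n{\cal M}_ne^{-i\omega_nt}$.

To leading order in $M_N$, each harmonic creates pairs with squared amplitude $|{\cal M}_n|^2\omega_n^2$ and phase space $1/8\pi$. By Parseval's identity, the number of pairs created per unit volume and time is

$$
R=\frac1{8\pi}\sum_n\omega_n^2|{\cal M}_n|^2=\frac{c^2M_N^2}{8\pi}\,\langle\dot\theta^2\rangle . \tag{17}
$$

Eq. (8) now gives $R'/R=(f/f')^4$, even for large and anharmonic oscillations. In the harmonic regime the inflaton number density is $n_\eta=f_\eta^2\langle\dot\vartheta^2\rangle/m$, and $R=\Gamma n_\eta$. Therefore

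$$
\Gamma=\frac{c^2M_N^2m}{8\pi f_\eta^2}\,\frac{f'^4}{F^4},\qquad 
\Gamma'=\frac{c^2M_N^2m}{8\pi f_\eta^2}\,\frac{f^4}{F^4}. \tag{18}
$$

The Dirac fermions $N$ and $N'$ then decay into leptons and Higgs doublets of their own worlds. They have the same width, $\Gamma_N=y_\nu^2M_N/16\pi$. Their occupation numbers obey the same linear equation,

$$
(\partial_t-Hp\,\partial_p)\,\nu={\cal S}(p,t)-\Gamma_N\frac{M_N}{E}\,\nu , \tag{19}
$$

with sources related by ${\cal S}'=(f/f')^4{\cal S}$. Hence $\nu'=(f/f')^4\nu$ at all times.

The heating rate is $Q=\Gamma_NM_Nn_N$, where $n_N$ counts particles and antiparticles. It follows that $Q'=(f/f')^4Q$. Eq. (3) gives $T'_R/T_R=f/f'$, which is eq. (1) for $\mu_0=0$.

It remains to check (c) and the approximations made above. The form of $U$ has played no role so far. As an example we use the plateau potential [19]

$$
U=\tfrac12m^2M_{Pl}^2\frac{X}{1+X},\qquad X=\hat\eta^2/M_{Pl}^2 . \tag{20}
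$$

Slow roll gives about $X/4+X^2/8$ e-folds, so 50 e-folds correspond to $X\simeq19$. The spectral index is $1-(8+12X)/[X(1+X)^2]=0.969$, and the tensor-to-scalar ratio is $32/[X(1+X)^2]=0.004$. Setting the scalar amplitude $m^2X^2(1+X)/(96\pi^2M_{Pl}^2)$ equal to $2.1\cdot10^{-9}$ gives $m=4\cdot10^{13}$ GeV. During inflation $H=1.6\cdot10^{13}$ GeV.

For the other parameters we take

$$
\begin{gathered}
f'=5f,\quad f=3\cdot10^{16}\ {\rm GeV},\quad f_\eta=10^{17}\ {\rm GeV},\quad M=M_S=5\cdot10^{15}\ {\rm GeV},\\
c=1,\quad M_N=3\cdot10^{10}\ {\rm GeV},\quad y_\nu M_N=20\ {\rm GeV}.
\end{gathered} \tag{21}
$$

These values give $\kappa=2\cdot10^{-3}$, $y=0.24$, $\Gamma=0.13$ GeV and $\Gamma_N=2.7\cdot10^{-10}$ GeV. The fermions become nonrelativistic at $H\sim\Gamma(2M_N/m)^2\simeq3\cdot10^{-7}$ GeV, before they decay. With $g_*=106.75$,

$$
T_R=\Big(\frac{90}{\pi^2g_*}\Big)^{1/4}\sqrt{\Gamma_NM_{Pl}}\simeq14\ {\rm TeV},\qquad T'_R\simeq2.7\ {\rm TeV}. \tag{22}
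$$

Both worlds reheat with unbroken electroweak symmetry. We now estimate the order of magnitude of each correction. Additional sources of mirror particles should be compared with $\epsilon=1.6\cdot10^{-3}$.

*Motion off the valley.* The kinetic energy of the inflaton cannot exceed the height of the plateau. Thus $|\dot\vartheta|\le mM_{Pl}/f_\eta\simeq10^{15}$ GeV. The centrifugal force shifts the moduli by $\delta f/f\lesssim\dot\vartheta^2/[M^2(1-b)]\simeq0.06$ at most, and this shift decreases as $t^{-2}$. The heavy fields follow it adiabatically, since $M/m\sim10^2$. The amplitude of $\vartheta$ drops below unity at $t_1\sim M_{Pl}/(mf_\eta)$, when only a fraction $\Gamma t_1\sim10^{-13}$ of the inflatons has decayed. The terms dropped in (7) are at most of order $m^2/f^2\sim10^{-6}$.

*Pauli blocking.* Pairs are created with $p\gtrsim m/2$ and are redshifted out of the production shell. This gives $R=p^3H\nu/\pi^2$. Since $R=3H^2M_{Pl}^2\Gamma/m$, we find

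$$\nu\lesssim24\pi^2\,\Gamma HM_{Pl}^2/m^4 .$$

This is $10^{-3}$ even for the inflationary value of $H$, and $10^{-17}$ at $H=\Gamma$. The use of (17) and of the linear equation (19) is therefore justified.

*Gravitational production.* Expansion creates $N'$ mainly at $H\sim M_N$, with density at most of order $M_N^3$ [20]. This amounts to $M_Nm/M_{Pl}^2\sim10^{-13}$ particles per inflaton. Light bosons, including $J$, are created at the end of inflation with energy density at most of order $m^4$. This is $10^{-9}$ of the total, and it is redshifted further while the inflaton dominates. We assume the usual curvature coupling that keeps the doublets stable during inflation [21].

*Exchange of energy between the worlds.* Inflaton exchange is known to erase the asymmetry if the baths reach $T\sim m$ [16]. Here they remain much colder. For $t<\Gamma^{-1}$ we have $n_N\simeq2\Gamma t\,n_\eta$, $n_\eta=4M_{Pl}^2/(3mt^2)$ and $H=2/(3t)$. The solution of (2) then rises to the constant

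$$\rho=\Gamma\,\Gamma_NM_{Pl}^2M_N/m ,$$

and it decreases after the inflaton has decayed. Hence $T\lesssim3\cdot10^5$ GeV, far below $M_N$ and $m$.

Exchange of $J$ or $\hat\eta$ transfers at most a fraction of order $T^3M_{Pl}/f^4\sim10^{-31}$ of the energy of the bath. The nonthermal fermions scatter through these fields with cross sections below $m^2/f^4$, and thus with probability of order $\Gamma mM_{Pl}^2/f^4\sim10^{-16}$. As in [3], we omit the coupling $|\phi|^2|\phi'|^2$ and photon kinetic mixing. Exchange of the moduli regenerates the former only at the level $\kappa_\phi^2ff'/M^2\sim10^{-55}$.

*Radiative corrections.* The heavy thresholds differ in the two worlds. They change the ratios $I'/I$, $c'/c$ and $M'_N/M_N$ by relative amounts of order $(\kappa+y^2\ln\zeta)/8\pi^2\sim10^{-3}$.

We must also check that the heavy fields do not spoil $\xi=1$. The one-loop potential of the fermions in (15), at renormalization scale $\Lambda$, gives

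$$
\delta\mu^2=-\frac{y_\nu^2M_0^2}{8\pi^2}\left[1+\cos^2\chi\,\ln\frac{\Lambda^2}{M_N^2}+\sin^2\chi\,\ln\frac{\Lambda^2}{M_S^2}\right]. \tag{23}
$$

The large mass $M_S$ enters only logarithmically, because the heavy fermions decouple from the doublet when $M_0\to0$. If $\mu_0=0$ is imposed at $\Lambda=M_{Pl}$, eq. (23) amounts to 3% of $\mu^2\simeq(88\ {\rm GeV})^2$. Singlet scalar loops give $\delta\mu^2/\mu^2\sim(M^2/8\pi^2f^2)\ln(M_{Pl}^2/M^2)\sim0.4\%$. By (11), these effects change $T'_R/T_R$ by about 2%. They are the largest correction within the model.

We have treated gravity classically, and Planck scale physics could enter in two ways. First, it could couple the inflaton directly to matter currents. For example, a coupling of $\partial_\mu\vartheta$ to the current of $N'$, with coefficient $f_\eta^2/M_{Pl}^2$, would change $T'_R/T_R$ by about $\zeta^2f_\eta^2/2M_{Pl}^2$. This is 2% for (21), but it matters at large $\zeta$. Second, Planck scale physics could generate $\mu_0^2$. This is the ordinary hierarchy problem, which we do not solve. In that case (9) and (11) remain valid, with $\xi$ a free parameter.

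Finally, the power in (1) can be raised. We take $k$ singlets $\sigma_1,\dots,\sigma_k$ in each world, with charges $1,\dots,k$. We use $\sigma_k$ and $\sigma'_k$ in (12), while the doublets and fermions couple to $\sigma_1$ and $\sigma'_1$. The singlets are linked by a chain similar to those of clockwork models [22]:

$$
\delta{\cal V}=\sum_{j=2}^k\big|M_*\sigma_j-g\,\sigma_1\sigma_{j-1}\big|^2+{\rm mirror}. \tag{24}
$$

All the squares can vanish simultaneously, with $\sigma_j=(g/M_*)^{j-1}\sigma_1^j$. Writing $z=g^2f_1^2/2M_*^2$, we obtain

$$I=f_1^2\sum_{j=1}^kj^2z^{j-1}.$$

For $\mu_0=0$ we have $f'_1=\zeta f_1$. Then $I'/I=\langle\zeta^{2j}\rangle$, where the average is taken with weights proportional to $j^2z^{j}$.

The mean $\langle j\rangle$ increases with $z$, because its derivative with respect to $\ln z$ is the variance of $j$. At $z=1$ it equals $3k(k+1)/(4k+2)$, which exceeds $3k/4$. Convexity gives $\langle\zeta^{2j}\rangle\ge\zeta^{2\langle j\rangle}$. Provided that the new modes are heavy, as (a) requires, eq. (9) yields

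$$
\Big(\frac{v}{v'}\Big)^{k}\le\frac{T'_R}{T_R}\le\Big(\frac{v}{v'}\Big)^{3k/4}\qquad(z\ge1). \tag{25}
$$

The lower bound is approached for $z\gg1$. Thus for any $\zeta>1$ a finite chain satisfies the limit on dark radiation. For instance, $k=9$ suffices for $\zeta=1.2$. Eq. (25) is a tree level result, and unlike (12) and (15), the extended model does not contain every coupling allowed by its symmetries.

## 5. Conclusions

We have turned the qualitative link between asymmetric reheating and unequal electroweak scales, proposed in [3], into a formula. When the two worlds share a spontaneously broken $U(1)$ and are heated through its phases, charge conservation gives $T'_R/T_R=\sqrt{I/I'}$. In the minimal model without a bare Higgs mass, this is $T'_R/T_R=v/v'$. It requires no cancellation between decay amplitudes, no threshold near the inflaton mass and no special initial conditions. The model predicts $\Delta N_{\rm eff}=(7.0\text{ to }10.8)\,(v/v')^4$, so present data allow $v'/v\simeq3$, where a quadratic law needs $v'/v\gtrsim8$.

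The result has limits. It concerns worlds that stay out of thermal contact, so it does not directly apply to twin Higgs models with their large Higgs portal. Keeping the correction (23) small also restricts the reheating temperature, which is about 14 TeV in our example. A larger $y_\nu$ raises $T_R$ and preserves $T'_R/T_R=f/f'$ while the baths stay below $M_N$, but eq. (11) must then replace eq. (1). Sphalerons are active in both worlds after reheating. We have not specified a mechanism of baryogenesis.
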